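# The scaling limit of the divisible sandpile odometer by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, de Graaff and Ruszel proved that the rescaled odometer of a divisible sandpile with correlated Gaussian weights converges in law to a Gaussian field, in a Sobolev space $H_K^{-\varepsilon}$ with $\varepsilon>\max\{d/2,\,d/4+1\}$. We give a short self-contained proof. We build all the odometers and the limit from one family of independent normal variables, compute their Fourier coefficients exactly, and apply dominated convergence once. This gives convergence in mean square. One further inequality extends the result to the optimal range $\varepsilon>\max\{d/4-1,\,-1/4\}$.

## 1. The theorem

Let $d\ge1$ and $n\ge2$. We regard the discrete torus as the grid $\mathbb T_n^d=(n^{-1}\mathbb Z^d)/\mathbb Z^d$ inside $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

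**The weights.** Let $\sigma_n$ be a centered Gaussian field on $\mathbb T_n^d$ with $\mathbb E[\sigma_n(x)\sigma_n(y)]=K_n(x-y)$. For $\xi\in\mathbb Z^d$ put
$$
\widehat K_n(\xi)=n^{-d}\sum_{x}K_n(x)e^{-2\pi i\xi\cdot x}
=\mathbb E\Big|n^{-d}\sum_x\sigma_n(x)e^{-2\pi i\xi\cdot x}\Big|^2 .
$$
This function is nonnegative, even and $n\mathbb Z^d$-periodic. As in [1], we assume that
$$
M:=\sup_{n,\xi}\widehat K_n(\xi)<\infty,
\qquad
\widehat K_n(\xi)\to\widehat K(\xi)>0\quad\text{for each }\xi\in\mathbb Z^d. \tag{1}
$$

**The sandpile.** The initial mass is $s=1+\sigma_n-n^{-d}\sum_x\sigma_n(x)$. In each round, every site with mass above $1$ keeps mass $1$ and splits the excess equally among its $2d$ neighbours. The *odometer* $u_n(x)$ is the total mass that $x$ ever emits. Define the step function $X_n$ on $\mathbb T^d$ by
$$
X_n=a_nu_n(x)\ \text{ on }x+Q_n,\qquad
Q_n=\Big[-\frac1{2n},\frac1{2n}\Big)^d,\qquad a_n=\frac{4\pi^2}{2d\,n^2}.
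$$
This is the field $a_n\Xi_n^K$ of [1].

**The spaces.** Let $H^{-\varepsilon}$ be the completion of the smooth real functions on $\mathbb T^d$, modulo constants, under the norm
$$
\|f\|_{-\varepsilon}^2=\sum_{\xi\ne0}|\xi|^{-4\varepsilon}|\widehat f(\xi)|^2. \tag{2}
$$
We follow the indexing of [1], so the usual Sobolev order is $-2\varepsilon$. The space $H_K^{-\varepsilon}$ of [1] has an extra factor $\widehat K(\xi)$ in the sum. Since $\widehat K\le M$, the space $H^{-\varepsilon}$ embeds continuously in $H_K^{-\varepsilon}$.

**The limit.** Write $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb T^d)$ pairing and its extension to distributions. The field $\Xi^K$ is the centered Gaussian field with
$$
\operatorname{Var}\langle\Xi^K,f\rangle=\sum_{\xi\ne0}\widehat K(\xi)|\xi|^{-4}|\widehat f(\xi)|^2 \tag{3}
$$
for all smooth real $f$ of mean zero. It is constructed in the proof.

**Theorem 1.** *Assume (1). The weights $\sigma_n$ and the field $\Xi^K$ can be realized on one probability space so that, for every $\varepsilon>d/4$,*
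$$
\mathbb E\|X_n-\Xi^K\|_{-\varepsilon}^2\longrightarrow0 .
$$
*In particular, $X_n\to\Xi^K$ in law in $H^{-\varepsilon}$ and in $H_K^{-\varepsilon}$.*

This contains the main theorem of [1], which asserts convergence in law in $H_K^{-\varepsilon}$ for $\varepsilon>\max\{d/2,\,d/4+1\}$ under the same hypotheses.

**Theorem 2.** *The conclusions of Theorem 1 hold for every*
$$
\varepsilon>\varepsilon_d:=\max\{d/4-1,\,-1/4\}.
$$
*This range is optimal under (1). If $\widehat K_n\equiv1$ and $\varepsilon\le\varepsilon_d$, then either $\Xi^K$ or every $X_n$ almost surely lies outside $H^{-\varepsilon}=H_K^{-\varepsilon}$.*

## 2. Earlier work and what is new

Levine, Murugan, Peres and Ugurcan [2] showed that the odometer solves a discrete Poisson equation, and they conjectured a bi-Laplacian scaling limit. Cipriani, Hazra and Ruszel [3] proved this limit on the torus for i.i.d. weights of finite variance. Their method was adapted to correlated Gaussian weights in [1] and to long-range toppling in [4]. It is surveyed in [5].

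The proof in [1] is the only earlier proof under hypothesis (1) that I know. It identifies the limit against smooth test functions and then proves tightness. The two proofs compare as follows.

| Step in [1] | Here |
|---|---|
| Abstract Wiener space construction of the limit | The explicit series in (10) |
| Law of the odometer through Green's functions of killed random walks | The Poisson equation, tested against one eigenfunction |
| Replacement of cell integrals by point values, with a remainder estimate | The exact identity (8) |
| Second-order eigenvalue bounds | $\sin(\pi/n)\ge2/n$ |
| Mollification for $d\ge4$ (a remark there sketches an alternative to this step) | Not needed |
| Tightness, followed by identification of subsequential limits | Not needed |

The ingredients used below have precedents.

- Step 1 reproves the part of [2, Lemma 7.1] that we need, by the usual least-action comparison.
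- The basis $\cos+\sin$ is due to Hartley [6]. It is a standard tool for sampling stationary Gaussian fields [7].
- Driving discrete and continuum fields by the same noise is a familiar device. Dello Schiavo, Herry, Kopfer and Sturm [8] use it to prove $L^2(\mathbb P)$ limits for polyharmonic fields on tori. The cell-average factor in (6) also appears there.
- Chiarini and Ruszel [9] compare free and bi-Laplacian fields mode by mode. They also record the regularity threshold $d/4-1$ of the bi-Laplacian field.

What is new, to my knowledge, is the reduction of the whole theorem of [1] to one application of dominated convergence. The bound (12), which is uniform in $n$, and the resulting optimal range under (1) also appear to be new. The proofs use no result from the papers cited.

## 3. Proof of Theorem 1

For real functions on the grid, write
$$
(f,g)_n=n^{-d}\sum_xf(x)g(x),\qquad
Pf(x)=\frac1{2d}\sum_{j=1}^d\big(f(x+e_j/n)+f(x-e_j/n)\big).
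$$
The operator $P$ is symmetric, and it preserves order and sums. Let $\Lambda_n=\mathbb Z^d\cap(-n/2,n/2]^d$, and let $[\xi]_n\in\Lambda_n$ be the representative of $\xi$ modulo $n\mathbb Z^d$.

### A real Fourier basis

Put $\operatorname{cas}t=\cos t+\sin t$ and $h_\xi(x)=\operatorname{cas}(2\pi\xi\cdot x)$. The addition formulas give
$$
\operatorname{cas}a\,\operatorname{cas}b=\cos(a-b)+\sin(a+b),\qquad
\operatorname{cas}(a+b)+\operatorname{cas}(a-b)=2\operatorname{cas}a\,\cos b. \tag{4}
$$
By the first identity, $(h_k)_{k\in\Lambda_n}$ is an orthonormal basis for $(\cdot,\cdot)_n$. On the grid, $h_\xi=h_{[\xi]_n}$.

For real $f$ on $\mathbb T^d$ we have $\langle f,h_{\pm\xi}\rangle=\operatorname{Re}\widehat f(\xi)\mp\operatorname{Im}\widehat f(\xi)$. Pairing $\xi$ with $-\xi$, we may therefore replace $|\widehat f(\xi)|^2$ by $\langle f,h_\xi\rangle^2$ in the sums (2) and (3).

For given $n$ and $\xi$, set
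$$
c_j=\frac{\sin(\pi\xi_j/n)}{\pi\xi_j/n},\qquad
D=\sum_{j=1}^d\xi_j^2c_j^2=\frac{n^2}{\pi^2}\sum_{j=1}^d\sin^2\frac{\pi\xi_j}{n},
$$
with $c_j=1$ when $\xi_j=0$. Since $|\sin t|\le|t|$ and $\sin(\pi/n)\ge2/n$,
$$
|c_j|\le1,\qquad\text{and}\qquad D\ge4/\pi^2\ \text{ if }\xi\notin n\mathbb Z^d. \tag{5}
$$
By the second identity in (4), the average of $h_\xi(x+y)$ over a symmetric set of $y$ equals $h_\xi(x)$ times the average of $\cos(2\pi\xi\cdot y)$. Averaging over the neighbours $\pm e_j/n$, and then over the cell $Q_n$, gives
$$
(I-P)h_\xi=a_nD\,h_\xi,\qquad
\int_{x+Q_n}h_\xi=n^{-d}\,c_1\cdots c_d\,h_\xi(x). \tag{6}
$$

### Step 1. The odometer solves the Poisson equation

By (5) and (6), $I-P$ is invertible on grid functions of mean zero. So there is a function $v$ with $v=s-1+Pv$. Adding a constant, we may assume $v\ge0$.

Let $w_t$ be the mass emitted in the first $t$ rounds. The configuration after these rounds is $s-w_t+Pw_t$. Hence $w_0=0$ and
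$$
w_{t+1}=w_t+(s-w_t+Pw_t-1)^+=\max\{w_t,\ s-1+Pw_t\}.
$$
By induction $w_t\le v$. Thus $w_t$ increases to a finite limit $u_n$, and $u_n\ge s-1+Pu_n$. The two sides of this inequality have the same sum, so they are equal:
$$
(I-P)u_n=s-1. \tag{7}
$$

### Step 2. The coefficients of $X_n$

Let $\xi\ne0$. Summing over the cells and using (6) gives
$$
\langle X_n,h_\xi\rangle=c_1\cdots c_d\;a_n(u_n,h_\xi)_n .
$$
If $\xi\in n\mathbb Z^d$, this vanishes, because some $c_j$ is zero. Otherwise $h_\xi$ is orthogonal to constants on the grid, and testing (7) against it gives $a_nD\,(u_n,h_\xi)_n=(\sigma_n,h_\xi)_n$. Therefore
$$
\langle X_n,h_\xi\rangle=m_n(\xi)\,(\sigma_n,h_\xi)_n,
\qquad
m_n(\xi):=\begin{cases}c_1\cdots c_d/D,&\xi\notin n\mathbb Z^d,\\[2pt] 0,&\xi\in n\mathbb Z^d.\end{cases} \tag{8}
$$
For fixed $\xi$, each $c_j$ tends to $1$ as $n\to\infty$. Together with (5), this gives
$$
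m_n(\xi)\to|\xi|^{-2},\qquad |m_n(\xi)|\le\pi^2/4. \tag{9}
$$

### Step 3. The coupling

Take independent standard real normal variables $(g_\xi)_{\xi\in\mathbb Z^d}$, and define
$$
\sigma_n=\sum_{k\in\Lambda_n}\sqrt{\widehat K_n(k)}\;g_k\,h_k,
\qquad
\Xi^K=\sum_{\xi\ne0}|\xi|^{-2}\sqrt{\widehat K(\xi)}\;g_\xi\,h_\xi. \tag{10}
$$
We check that these fields have the required laws. By (4),
$$
\mathbb E[\sigma_n(x)\sigma_n(y)]
=\sum_{k\in\Lambda_n}\widehat K_n(k)\Big(\cos\big(2\pi k\cdot(x-y)\big)+\sin\big(2\pi k\cdot(x+y)\big)\Big)
=K_n(x-y).
$$
Here the sine terms cancel under $k\mapsto[-k]_n$, and the cosine sum is Fourier inversion.

The second series in (10) converges almost surely in $H^{-\varepsilon}$, because its terms are orthogonal there and
$$
\mathbb E\|\Xi^K\|_{-\varepsilon}^2\le M\sum_{\xi\ne0}|\xi|^{-4-4\varepsilon}<\infty .
$$
It is centered Gaussian, and it satisfies (3) by independence of the $g_\xi$.

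### Step 4. Dominated convergence

Orthonormality and periodicity give $(\sigma_n,h_\xi)_n=\sqrt{\widehat K_n(\xi)}\,g_{[\xi]_n}$. So (8) and (10) yield
$$
\mathbb E\|X_n-\Xi^K\|_{-\varepsilon}^2
=\sum_{\xi\ne0}|\xi|^{-4\varepsilon}\;
\mathbb E\Big[\Big(m_n(\xi)\sqrt{\widehat K_n(\xi)}\,g_{[\xi]_n}-|\xi|^{-2}\sqrt{\widehat K(\xi)}\,g_\xi\Big)^2\Big]. \tag{11}
$$
Fix $\xi$. For $n>2|\xi|$ we have $[\xi]_n=\xi$, so the expectation on the right tends to $0$ by (1) and (9).

For all $n$ and $\xi$, that expectation is at most $2M\big(m_n(\xi)^2+|\xi|^{-4}\big)$, which is uniformly bounded by (9). Since $\sum_{\xi\ne0}|\xi|^{-4\varepsilon}<\infty$ for $\varepsilon>d/4$, dominated convergence shows that (11) tends to $0$.

Mean-square convergence implies convergence in law in $H^{-\varepsilon}$. The continuous embedding gives the same in $H_K^{-\varepsilon}$. ∎

## 4. Proof of Theorem 2

The theorem of [1] is now fully proved. To reach the optimal range, we use a better dominating function in (11). Constants $C$ below depend only on $d$, $\varepsilon$ and $M$.

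### Convergence for $\varepsilon>\varepsilon_d$

Steps 1–3 are unchanged, since they need only $4+4\varepsilon>d$.

For $\xi\ne0$, let $p\ge q$ be the two largest entries of the list $\big(\max\{1,|\xi_j|\}\big)_{j\le d}$. If $d=1$, append a coordinate $\xi_2=0$. Then $q=1$ and $c_2=1$, while $D$ and $m_n$ are unchanged.

For $\xi\notin n\mathbb Z^d$ and every $j$,
$$
|c_j|\le\frac\pi2\,\frac{\sqrt D}{\max\{1,|\xi_j|\}} .
$$
This follows from $\xi_j^2c_j^2\le D$ when $\xi_j\ne0$, and from (5) when $\xi_j=0$. Apply it to the two coordinates that give $p$ and $q$, and bound the other $|c_j|$ by $1$. The two factors $\sqrt D$ cancel the denominator in (8), leaving
$$
|m_n(\xi)|\le\frac{\pi^2}{4pq}\qquad\text{for all }n\ge2\text{ and }\xi\ne0. \tag{12}
$$
The case $\xi\in n\mathbb Z^d$ is included because $m_n(\xi)=0$ there.

Since $q\le p\le|\xi|\le\sqrt d\,p$, we also have $|\xi|^{-2}\le1/(pq)$. The term indexed by $\xi$ in (11) is therefore at most $Cp^{-4\varepsilon-2}q^{-2}$, uniformly in $n$. At most $Cq^{d-2}$ vectors $\xi$ give a specified pair $(p,q)$. So the sum of these bounds is at most
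$$
C\sum_{p\ge1}p^{-4\varepsilon-2}\sum_{q=1}^pq^{d-4}
\;\le\; C\sum_{p\ge1}p^{-4\varepsilon-2+\max\{d-3,\,0\}}\log(2p).
$$
The last series converges when $4\varepsilon+1>\max\{d-3,0\}$, that is, when $\varepsilon>\varepsilon_d$. Hence (11) is finite, so $X_n\in H^{-\varepsilon}$ almost surely. Dominated convergence now applies as in Step 4.

### Optimality

Take independent weights of variance $n^d$. Then $\widehat K_n\equiv\widehat K\equiv1$, so (1) holds and $H_K^{-\varepsilon}=H^{-\varepsilon}$.

Suppose first that $\varepsilon\le d/4-1$. Then $\|\Xi^K\|_{-\varepsilon}^2=\sum_{\xi\ne0}b_\xi g_\xi^2$, where $b_\xi=|\xi|^{-4-4\varepsilon}$ and $\sum b_\xi=\infty$. Thus
$$
\mathbb E\exp\big(-\|\Xi^K\|_{-\varepsilon}^2\big)=\prod_{\xi\ne0}(1+2b_\xi)^{-1/2}=0,
$$
and $\|\Xi^K\|_{-\varepsilon}=\infty$ almost surely.

Suppose next that $\varepsilon\le-1/4$. Consider $\xi=pe_1$ with $p\ge1$ and $p\equiv1\pmod n$. Then $[\xi]_n=e_1$ and $m_n(\xi)=1/(p^2c_1)$. Since $|pc_1|=(n/\pi)\sin(\pi/n)\le1$, we get $|m_n(\xi)|\ge1/p$. By (8),
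$$
\|X_n\|_{-\varepsilon}^2\ \ge\ g_{e_1}^2\sum_{\ell\ge0}(1+\ell n)^{-4\varepsilon-2}=\infty
$$
almost surely, for every $n\ge2$. ∎
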